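\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\Cad}{\mathcal{C}_{\mathrm{ad}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\BG}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\sfY}{\mathsf{Y}}

\title{Coherence for Anyons on Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

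\begin{document}

\begin{abstract}
An anyon model on a graph \(\Gamma\) is an action of the braids of
\(\Gamma\) on the tensor products of a fusion category, compatible with
fusion and with conservation of charge. Each new particle brings new
generators and new equations. Maci\k{a}\.zek, Conlon, Vercleyen and
Slingerland conjectured that the equations for some finite number of
particles, depending on \(\Gamma\), imply all the others. We prove this
graph braided coherence conjecture. If \(\Gamma\) has maximal valency
\(k\geq3\), then \(k+1\) particles suffice for every fusion category, and
this bound is sharp for every tree. We identify the exchange operators at a
junction with the solutions of hexagon and Yang--Baxter equations shifted by
the universal grading group, and show that there are finitely many up to
abelian phases. We also show that identical anyons on a trijunction realise,
up to a character, a representation of Artin's braid group. The main tools
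are a decomposition of the model into its junctions and the use of duals to
detach parked anyons from an exchange.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let \(\Gamma\) be a finite connected graph and \(\cC\) a fusion category
over \(\CC\). We take \(\cC\) to be strict and write \(xy\) for the object
\(x\ot y\). The \emph{graph braid group} \(\BG_n(\Gamma)\) is the
fundamental group of the space of \(n\)-point subsets of \(\Gamma\).

Line up \(n\) anyons with charges \(x_1,\dots,x_n\in\cC\) on an edge of
\(\Gamma\). A braid should then act by an isomorphism from
\(x_1\cdots x_n\) to the permuted product. Two anyons that travel together
should behave as a single anyon carrying the product of their charges, and
an exchange should conserve the total charge of the exchanged pair. These
requirements lead to the notion of an \emph{\(N\)-model}
(Definition~\ref{def:model}), a consistent system of operators for at most
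\(N\) anyons. We study how this notion depends on \(N\).

\subsection{The Joyal--Street theorem}

In the plane the dependence stops at \(N=3\).

\begin{theorem}[Joyal--Street \cite{JS}]
Let \(c_{x,y}\colon xy\to yx\) be a natural isomorphism satisfying the
hexagon equations
\[
c_{x,yz}=(1_y\ot c_{x,z})(c_{x,y}\ot1_z),\qquad
c_{xy,z}=(c_{x,z}\ot1_y)(1_x\ot c_{y,z}).
\]
Then, for any number of strands, the operators \(1\ot c\ot1\) satisfy
Artin's relations, and the resulting braid operators are compatible with the
fusion of parallel strands.
\end{theorem}

A fusion category has only finitely many such braidings. This is a form of
Ocneanu rigidity \cite{ENO}.

\subsection{From the plane to graphs}

Let \(\sfY\) be the \emph{trijunction}, the star with three edges. To
exchange two anyons on \(\sfY\), one must first park all the anyons that lie
between them and the junction. The braid depends on where these spectators
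are parked, and the group \(\BG_n(\sfY)\) is free. Conlon and Slingerland
\cite{CS} found the equations that replace the hexagons for three anyons.
Maci\k{a}\.zek, Conlon, Vercleyen and Slingerland \cite{MCVS} extended the
theory to more anyons and to other graphs; see also \cite{Ver}. They found
that a fourth anyon imposes further equations, which raises the following
question.

\begin{question}[Coherence]\label{q:coh}
Is there, for every graph \(\Gamma\), a number \(N_0(\Gamma)\) such that the
solutions of the consistency equations for \(N_0(\Gamma)\) anyons satisfy
the equations for any larger number?
\end{question}

The problem of finding such a coherence theorem was posed in \cite{CS}, and
the affirmative answer is the \emph{graph braided coherence conjecture} of
\cite[Appendix~C]{MCVS}. The authors of \cite{MCVS} noticed no new
constraints on their trijunction solutions beyond four anyons. They
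conjectured that \(N_0(\sfY)=4\) for a restricted class of ``simplified''
models.

Unlike planar solutions, those on \(\sfY\) may contain free parameters
\cite{CS}. Moreover the freeness of \(\BG_n(\sfY)\) suggests that junctions
may carry statistics that do not occur in the plane \cite{MA,CS}.

\begin{question}[Rigidity, \cite{CS}]\label{q:rig}
When is the set of models finite modulo gauge?
\end{question}

\begin{question}[Planarity]\label{q:pla}
How far can the statistics on \(\sfY\) differ from planar statistics?
\end{question}

\subsection{Trivial cases and the standing assumption}

An interval has no non-trivial braids. On a circle every braid is a power of
the cyclic shift, and the equations reduce to their three-particle case once
the resting anyons are fused; see the last step of the proof of
Theorem~\ref{thm:coherence}. We set these two graphs aside.

\begin{assumption}
The graph \(\Gamma\) has no bivalent vertices, and its maximal valency is
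\(k\geq3\). Loops and multiple edges are allowed. The category \(\cC\) need
not be unitary or multiplicity-free.
\end{assumption}

\subsection{Main results}

The first theorem answers Question~\ref{q:coh}.

\begin{theorem}[Coherence; Theorems~\ref{thm:coherence} and
\ref{thm:sharp}]\label{thm:A}
If \(N\geq k+1\), then every \(N\)-model on \(\Gamma\) extends uniquely to a
model for arbitrarily many anyons. If \(\Gamma\) is a tree, then the Ising
category has a \(k\)-model on \(\Gamma\) that does not extend to a
\((k+1)\)-model.
\end{theorem}

Thus \(N_0(\Gamma)\leq k+1\), whatever the size of the graph and the
category, with equality for trees. In particular \(N_0(\sfY)=4\), with no
simplifying hypothesis.

The proof also shows what the models are. Let \(U\) be the universal grading
group of \(\cC\).

\begin{theorem}[Structure; Theorems~\ref{thm:inert} and
\ref{thm:classification}]\label{thm:B}
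Let \(N\geq k+1\). In an \(N\)-model, an exchange at a junction acts on the
exchanged pair only. It depends on the spectators only through their total
degree in \(U\) on each arm. On a tree, the models correspond bijectively to
the choices of a dynamical braiding (Definition~\ref{def:dyn}) at each
junction.
\end{theorem}

This answers Question~\ref{q:rig} for trees.

\begin{theorem}[Rigidity; Theorem~\ref{thm:rigidity}]
The dynamical braidings at a junction of valency \(d+1\) form finitely many
free orbits of a torus of abelian phases, of dimension
\[
(d-1)|U|^d-d\,|U|^{d-1}+1 .
\]
If any exist, they are finite in number modulo gauge if and only if \(U\) is
trivial.
\end{theorem}

For identical anyons, Question~\ref{q:pla} has the following answer.

\begin{theorem}[Identical anyons; Theorem~\ref{thm:planar}]
Let \(x\) be a simple object. For every \(4\)-model on \(\sfY\) and every
\(n\), the resulting representation of \(\BG_n(\sfY)\) on \(x^{\ot n}\) is
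the product of a character and a representation pulled back from Artin's
braid group.
\end{theorem}

\subsection{Techniques and organisation}

Section~\ref{sec:prelim} contains the definitions and three lemmas on
duals. Section~\ref{sec:decomp} decomposes a model into its junctions. As in
\cite{CS,MCVS}, we fuse spectators that share an arm, so that all operators
are expressed through those for a few anyons. Charge conservation does not
reduce in the same way, since it distinguishes between the spectators being
fused. Section~\ref{sec:junction} deals with this by giving one anyon a dual
charge, which forces an exchange to act trivially on the spectators.
Section~\ref{sec:graphs} passes from junctions to arbitrary graphs,
Section~\ref{sec:sharp} proves the lower bound, and
Section~\ref{sec:rigidity} treats rigidity and identical anyons.

\section{Preliminaries}\label{sec:prelim}

\subsection{Fusion categories}

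Our reference is \cite{EGNO}. For a simple object \(c\), let
\(p^c_u\in\operatorname{End}(u)\) be the projection onto the \(c\)-isotypic
part of \(u\). It is natural in \(u\). A morphism \(f\colon uw\to u'w\)
\emph{conserves the charge before \(w\)} if
\[
f\,(p^c_u\ot1_w)=(p^c_{u'}\ot1_w)\,f\qquad\text{for all simple }c .
\]

For \(w\neq0\) choose a dual \(\bar w\), with
\(e_w\colon w\bar w\to\one\) and \(\eta_w\colon\one\to\bar ww\) satisfying
the zigzag identities. By semisimplicity there is
\(\iota_w\colon\one\to w\bar w\) with \(e_w\iota_w=1\). For
\(f\colon uw\to u'w\) put
\[
E_w(f)=(1_{u'}\ot e_w)(f\ot1_{\bar w})(1_u\ot\iota_w)\colon u\to u' .
\]
Then \(E_w(g\ot1_w)=g\) and \(E_w(g\ot f)=g\ot E_w(f)\). In particular a
factor \(1_w\) can be cancelled from the right of an equation. By symmetry
the same holds on the left.

\begin{lemma}\label{lem:trace}
Let \(z\) be simple and \(w\neq0\). Suppose that \(F\colon uz\to u'z\)
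satisfies \(F\ot1_w=\sum_\alpha H_\alpha\ot G_\alpha\), with
\(H_\alpha\colon u\to u'\) and \(G_\alpha\in\operatorname{End}(zw)\). Then
\(F=H\ot1_z\) for a linear combination \(H\) of the \(H_\alpha\).
\end{lemma}

\begin{proof}
Apply \(E_w\). Each \(E_w(G_\alpha)\in\operatorname{End}(z)\) is a scalar.
\end{proof}

The next two lemmas are categorical forms of standard facts about
subfactors: the description of the commutant of a Jones projection
\cite{Jones}, and the intersection property of a commuting square.

\begin{lemma}\label{lem:jones}
Let \(z_1,\dots,z_r\) be simple and let
\(f\colon uz_1\cdots z_r\to u'z_1\cdots z_r\). Suppose that \(1_y\ot f\)
conserves the charge before \(z_s\cdots z_r\), for every simple \(y\) and
every \(1\leq s\leq r\). Then \(f=g\ot1_{z_1\cdots z_r}\) for some
\(g\colon u\to u'\).
\end{lemma}

\begin{proof}
Removing \(z_r,z_{r-1},\dots\) in turn, we may assume that \(r=1\); write
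\(z=z_1\). The projections \(p^c\) are natural, so we may pass to summands
and assume that \(u\) and \(u'\) are simple, and either equal or
non-isomorphic. By the zigzag identity, \(f\) is determined by
\(\hat f=(1_{\bar u}\ot f)(\eta_u\ot1_z)\). The hypothesis for \(y=\bar u\)
gives \(\hat f=(p^{\one}_{\bar uu'}\ot1_z)\hat f\). If \(u'\not\cong u\),
this projection vanishes and \(f=0\). If \(u'=u\), it factors through
\(\eta_u\). Then \(\hat f=\eta_u\ot h\) with
\(h\in\operatorname{End}(z)=\CC\), and \(f\) is a scalar.
\end{proof}

\begin{lemma}\label{lem:square}
Let \(w\neq0\), and let \(M\colon wz\to zw\) and
\(M'\colon\bar wz\to z\bar w\) be isomorphisms with
\begin{equation}\label{eq:cup}
(M'\ot1_w)(1_{\bar w}\ot M)(\eta_w\ot1_z)=1_z\ot\eta_w .
\end{equation}
If \(S\colon uz\to u'z\) and \(S'\colon uw\to u'w\) satisfy
\begin{equation}\label{eq:square}
(S\ot1_w)(1_u\ot M)=(1_{u'}\ot M)(S'\ot1_z),
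\end{equation}
then \(S=E_w(S')\ot1_z\).
\end{lemma}

\begin{proof}
Put
\(M^\sharp=(1_{\bar wz}\ot e_w)(1_{\bar w}\ot M\ot1_{\bar w})
(\eta_w\ot1_{z\bar w})\). By \eqref{eq:cup} and one zigzag identity,
\(M'M^\sharp=1\), and hence \(M^\sharp M'=1\). The other zigzag identity
gives \((e_w\ot1_z)(1_w\ot M^\sharp)=(1_z\ot e_w)(M\ot1_{\bar w})\).
Therefore
\[
(1_z\ot e_w)(M\ot1_{\bar w})(1_w\ot M')=e_w\ot1_z .
\]
Tensor \eqref{eq:square} with \(1_{\bar w}\) on the right, precompose with
\(1_{uw}\ot M'\), and postcompose with \(1_{u'z}\ot e_w\). By the last
display, the result is
\[
S\,(1_u\ot e_w\ot1_z)=(1_{u'}\ot e_w\ot1_z)(S'\ot1_{\bar wz}).
\]
Now precompose with \(1_u\ot\iota_w\ot1_z\).
\end{proof}

The \emph{adjoint subcategory} \(\Cad\) is the fusion subcategory generated
by the objects \(z\bar z\) with \(z\) simple. By Gelaki--Nikshych \cite{GN},
\(\cC\) has a faithful grading by a finite group \(U\) with trivial
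component \(\Cad\), called the \emph{universal grading}. We write
\(|z|\in U\) for the degree of a non-zero homogeneous object. If
\(xy\cong yx\) for all \(x\) and \(y\), as happens whenever a model exists,
then \(U\) is abelian. The following description of the components is well
known.

\begin{lemma}\label{lem:chain}
Suppose that a function on the simple objects is constant on the
constituents of \(zz'\), for all simple \(z\) and \(z'\). Then it depends
only on the degree.
\end{lemma}

\begin{proof}
If \(|c|=|c'|\), then \(\bar cc'\in\Cad\). So \(c'\) is a constituent of some
\(c\,z_1\bar z_1\cdots z_r\bar z_r\), and by induction we may take \(r=1\).
Then \(c'\) occurs in \(b\bar z_1\) for a constituent \(b\) of \(cz_1\). By
Frobenius reciprocity, \(c\) also occurs in \(b\bar z_1\).
\end{proof}

\subsection{Braids on a graph}\label{ssec:braids}

Cut \(\Gamma\) at \(b_1(\Gamma)\) interior points of edges so as to obtain a
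tree \(\sfT\). Choose a leaf of \(\sfT\) as the \emph{root}, call its edge
the \emph{base edge}, and orient all edges away from it. Each cut produces
two leaves. Call one its \emph{source} and the other its \emph{target}, in
such a way that the root is not a source.

A \emph{junction} is a vertex \(v\) of valency at least \(3\). It has one
incoming edge and \(d(v)\) outgoing \emph{arms}, which we number; thus
\(2\leq d(v)\leq k-1\). The \(j\)-th \emph{branch} at \(v\) consists of the
\(j\)-th arm and everything beyond it. We order the edges of \(\sfT\) depth
first, so that the incoming edge of \(v\) is followed by the branches
\(1,\dots,d(v)\). Junctions and cuts are together called \emph{sites}.

A \emph{word} \(w\) is a finite sequence of objects of \(\cC\), its
\emph{letters}, and \([w]\) is their tensor product. An \emph{arrangement}
\(a\) places a word along each edge of \(\sfT\). Its \emph{size} is the
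number of letters, and \([a]\) is their product in the order just chosen.
There are two kinds of \emph{move}.
\begin{itemize}[leftmargin=2em]
\item A \emph{junction move} at \(v\) takes the last letter of the incoming
edge and makes it the first letter of an arm \(j\). It is \emph{standard} if
the branches \(1,\dots,j-1\) are empty.
\item A \emph{cut move} takes the last letter of the edge ending at the
source and makes it the letter nearest to the target.
\end{itemize}
Standard moves preserve the order of the letters. Every arrangement is
reached by standard moves from a word on the base edge, by sending the last
letter to its place first.

The moves generate the groupoid of braids on \(\Gamma\) with labelled
strands. Its defining relations say that two moves at different sites, both
available in the same arrangement, commute. This follows by decomposing the
configuration space as a graph of spaces at each site in turn
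\cite[Prop.~3.1]{An}, or from the earlier cube complex of
\'Swi\k{a}tkowski \cite{Sw}.

A \emph{coloured word} at \(v\) is a word in which each letter is assigned
an arm; we write \(x^i\) for the letter \(x\) with colour \(i\). To
\emph{load} a coloured word from the incoming edge is to move its letters
into their arms, the last letter first. Let \(i\neq j\). An
\emph{elementary braid} starts from a word \(u\,x\,y\,t\) on the base edge
and brings \(xyt\) to the incoming edge of \(v\). It loads these letters as a
coloured word \(x^iy^jt\), undoes the loading of \(y^jx^it\), and returns to
the base edge. The letters of \(t\) are its \emph{spectators}.

\begin{proposition}[\cite{FS,AM}]\label{prop:gen}
Every braid on the tree \(\sfT\) that starts and ends on the base edge is a
product of elementary braids.
\end{proposition}

\subsection{Anyon models}

\begin{definition}\label{def:model}
Let \(3\leq N\leq\infty\). An \emph{\(N\)-model} on \(\Gamma\) assigns an
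isomorphism \(\rho(\mu,a)\colon[a]\to[\mu a]\), natural in each letter, to
every move \(\mu\) of every arrangement \(a\) of size at most \(N\). The
following conditions are required in all sizes at most \(N\).
\begin{enumerate}[label=(M\arabic*),leftmargin=3em]
\item \emph{Braid relations.} If \(\mu\) and \(\nu\) are moves of \(a\) at
different sites, then
\(\rho(\nu,\mu a)\rho(\mu,a)=\rho(\mu,\nu a)\rho(\nu,a)\).
\item \emph{Fusion.} Moving a letter \(\one\) acts as the identity. An
operator is unchanged when a resting letter \(\one\) is erased, or when two
adjacent resting letters on an edge are replaced by their product. Moving
two letters in succession into the same arm has the same effect as moving
their product.
\item \emph{Locality.} If the first letter \(z\) of the base edge rests
during a junction move, then the operator is \(1_z\ot f\), where \(f\) is
the operator with \(z\) erased. Standard moves act as the identity.
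\item \emph{Charge conservation.} For an elementary braid starting from
\(x\,y\,z_1\cdots z_r\), the operator
\(xyz_1\cdots z_r\to yxz_1\cdots z_r\) conserves the charge before
\(z_s\cdots z_r\) for every \(1\leq s\leq r\).
\item \emph{Circle equations.} Let \(Z\subseteq\Gamma\) be an embedded
circle containing an edge \(e\) of \(\sfT\). With all letters on \(e\), let
\(\delta(w,x)\colon[w]x\to x[w]\) be the operator that carries the last
letter once round \(Z\). Then
\(\delta(w,x\ot y)=\delta(yw,x)\,\delta(wx,y)\).
\end{enumerate}
Condition (M5) may be imposed for any prescribed set of pairs \((Z,e)\). Our
results hold for every such choice.
\end{definition}

\begin{remark}\label{rem:dictionary}
In \cite{CS,MCVS} the category is unitary and multiplicity-free, and the
equations are written in a basis. Definition~\ref{def:model} states them
without one. By naturality, \(\rho\) is determined by its values on simple
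letters. Condition (M2) says that fusion vertices slide through braids.
Without multiplicities, (M4) says that an exchange is diagonal in the
left-associated fusion basis, and the diagonal entries are the symbols
\(R,P,Q,\dots\) of those papers. The last sentence of (M3) is a
normalisation, which identifies each state space with one on the base edge.
Among graphs with cycles, \cite{MCVS} works out the circle, the lollipop and
the theta graph as building blocks. On a general graph one must decide which
circles carry the circle equations, and (M5) allows any decision.
\end{remark}

\section{Decomposition into junctions}\label{sec:decomp}

\subsection{Switches}

Fix an \(N\)-model. For a junction \(v\) with \(d\) arms, let
\(m^v_j(x;A_1,\dots,A_d)\) be the operator moving \(x\) into arm \(j\), when
the arms carry the words \(A_i\) and there are no other letters. By (M2) it
depends on each \(A_i\) only through \([A_i]\), and it is natural in that
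object.

\begin{lemma}\label{lem:local}
Let \(\mu\) move a letter \(x\) of \(a\) into arm \(j\) at \(v\). List the
letters of \(a\) in order as \(u\,x\,A_1\cdots A_d\,w\), where \(A_i\)
consists of the letters in branch \(i\). Then
\begin{equation}\label{eq:local}
\rho(\mu,a)=1_{[u]}\ot m^v_j(x;A_1,\dots,A_d)\ot1_{[w]} .
\end{equation}
\end{lemma}

\begin{proof}
We use induction on the distance from \(v\) to the root, and then on the
length of \(w\).

Suppose that \(a=\nu a'\), where \(\nu\) is a standard move, at a junction
other than \(v\), of a letter other than \(x\). Then \(\nu\) is still
standard after \(\mu\), so \(\rho(\mu,a)=\rho(\mu,a')\) by (M1) and (M3).
Undoing such moves, we may assume that \(u\) lies on the base edge and that
each \(A_i\) lies on arm \(i\). If \(w\) is empty, (M3) gives the result.

Otherwise let \(z\) be the first letter of \(w\). It is the first letter in
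some branch of a junction \(v'\) strictly between the root and \(v\).
Undoing more standard moves, we bring it to the arm of that branch. Then
\(a=\nu a'\) for a move \(\nu\) of \(z\) at \(v'\), and (M1) gives
\[
\rho(\mu,a)=\rho(\nu,\mu a')\,\rho(\mu,a')\,\rho(\nu,a')^{-1}.
\]
The induction hypothesis applies to all three factors. The middle one
applies \(m^v_j\) inside the branch of \(v'\) that contains \(x\). The outer
ones are given by \(m^{v'}\), which is natural in the product of the letters
of that branch. Hence \(\rho(\mu,a)\) applies the same morphism to that
branch, as claimed.
\end{proof}

For a tuple \(a=(a_1,\dots,a_d)\) of objects, let \(x\cdot_ja\) be the tuple
with \(a_j\) replaced by \(xa_j\).

\begin{definition}
A \emph{switch} with \(d\) arms is a family of natural isomorphisms
\(m_j(x;a)\colon x[a]\to[x\cdot_ja]\), for \(1\leq j\leq d\), which are
identities when \(x=\one\) or \(a_1=\dots=a_{j-1}=\one\), and which satisfy
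\begin{equation}\label{eq:cocycle}
m_j(xy;a)=m_j(x;y\cdot_ja)\,\bigl(1_x\ot m_j(y;a)\bigr).
\end{equation}
\end{definition}

\begin{proposition}\label{prop:switch}
In an \(N\)-model with \(N\geq k+1\), each \(m^v\) is a switch. Conversely,
given a switch at each junction, formula \eqref{eq:local} defines operators
for the junction moves in all sizes, and these satisfy
\textup{(M1)--(M3)}.
\end{proposition}

\begin{proof}
Equation \eqref{eq:cocycle} involves \(d(v)+2\leq k+1\) letters, so the
first claim follows from (M2), (M3) and Lemma~\ref{lem:local}. In the
converse, (M2) and (M3) are immediate. For (M1), consider moves at \(v\) and
\(v'\). If neither junction lies beyond the other, the two operators act on
disjoint factors. If \(v\) lies beyond \(v'\), the move at \(v\) acts inside
one branch of \(v'\), and (M1) is the naturality of \(m^{v'}\).
\end{proof}

\subsection{Shuffles}

Fix a switch with \(d\) arms, and let \(\Lambda(s)\) be the operator that
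loads a coloured word \(s\). Call \(s'\) a \emph{shuffle} of \(s\) if the two
words have the same subword of each colour. In that case put
\[
B(s,s')=\Lambda(s')^{-1}\Lambda(s)\colon[s]\to[s'] .
\]
By construction,
\begin{equation}\label{eq:B}
B(s',s'')B(s,s')=B(s,s''),\qquad B(rs,rs')=1_{[r]}\ot B(s,s').
\end{equation}
The operator \(B(s,s')\) is natural in the letters. It is unchanged when a
letter \(\one\) is erased, or when two letters of one colour that are
adjacent in both words are fused. If the colours of \(s\) are
non-decreasing, then \(\Lambda(s)=1\). Hence \(m_j(x;a)\) is the operator
\(B\) that sorts \(x^ja_1^1\cdots a_d^d\) by colour.

For \(i\neq j\), the operator of an elementary braid is
\[
\sigma(x^i,y^j;t)=B(x^iy^jt,\ y^jx^it).
\]
The properties of \(B\) give the following identities, in which \(t'\) is a
shuffle of \(t\):
\begin{align}
\sigma(y^j,x^i;t)&=\sigma(x^i,y^j;t)^{-1},\label{eq:inv}\\
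\sigma(x^i,y^j;t')\bigl(1_{xy}\ot B(t,t')\bigr)
 &=\bigl(1_{yx}\ot B(t,t')\bigr)\sigma(x^i,y^j;t),\label{eq:comm}\\
\sigma(x^i,(yz)^j;t)
 &=\bigl(1_y\ot\sigma(x^i,z^j;t)\bigr)\,\sigma(x^i,y^j;z^jt),\label{eq:P}\\
\sigma((xw)^i,y^j;t)
 &=\sigma(x^i,y^j;w^it)\,\bigl(1_x\ot\sigma(w^i,y^j;t)\bigr).\label{eq:Q}
\end{align}
For \(d=2\) and \(t\) empty, \eqref{eq:P} and \eqref{eq:Q} are the two graph
hexagon equations of \cite{CS}.

\section{Coherence at a junction}\label{sec:junction}

\subsection{Detaching the spectators}

Call a switch \emph{coherent} if all its operators \(\sigma(x^i,y^j;t)\)
conserve charge in the sense of (M4).

\begin{theorem}\label{thm:inert}
Suppose that a switch with \(d\) arms satisfies \textup{(M4)} for at most
\(d\) spectators. Then there are natural isomorphisms
\(R_{ij}(x,y;g)\colon xy\to yx\), for \(i\neq j\) and \(g\in U^d\), such
that
\begin{equation}\label{eq:inert}
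\sigma(x^i,y^j;t)=R_{ij}(x,y;\deg t)\ot1_{[t]}
\end{equation}
for every coloured word \(t\) of homogeneous letters. Here the \(l\)-th
coordinate of \(\deg t\) is the total degree of the letters of colour \(l\).
In particular the switch is coherent.
\end{theorem}

\begin{proof}
Fix \(i\neq j\), and omit these colours from the first two arguments of
\(\sigma\). Call a word \(t\) of non-zero letters \emph{inert} if
\[
\sigma(x,y;t)=R(x,y;t)\ot1_{[t]}\qquad\text{for all }x,y .
\]
The operator \(R(x,y;t)\) is then unique, and natural in \(x\) and \(y\). By
\eqref{eq:comm}, a shuffle of an inert word is inert, with the same \(R\).
If \(t\) is inert, then \eqref{eq:P} and \eqref{eq:Q} give
\begin{align}
\sigma(x,y;z^jt)&=\Bigl(\bigl(1_y\ot R(x,z;t)\bigr)^{-1}R(x,yz;t)\Bigr)
 \ot1_{[t]},\label{eq:peelj}\\
\sigma(x,y;w^it)&=\Bigl(R(xw,y;t)\bigl(1_x\ot R(w,y;t)\bigr)^{-1}\Bigr)
 \ot1_{[t]}.\label{eq:peeli}
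\end{align}

\smallskip
\noindent\emph{Step 1: every word \(t\) of at most \(d-1\) simple letters is
inert.} By \eqref{eq:P},
\[
1_y\ot\sigma(x,z;t)=\sigma(x,yz;t)\,\sigma(x,y;z^jt)^{-1}.
\]
Each factor on the right has at most \(d\) spectators, and so conserves the
charge before every final segment of \(t\). Since \(y\) is arbitrary,
Lemma~\ref{lem:jones} applies to \(\sigma(x,z;t)\).

\smallskip
\noindent\emph{Step 2: every word with one simple letter of each colour is
inert.} Let \(w\) and \(z\) be its letters of colours \(i\) and \(j\), and
let \(r\) consist of the other \(d-2\) letters. By Step~1, the words \(r\),
\(w^ir\) and \(z^jr\) are inert. So \eqref{eq:peelj} and \eqref{eq:peeli}
give
\[
\sigma(x,y;z^jw^ir)=S\ot1_w\ot1_{[r]},\qquad
\sigma(x,y;w^iz^jr)=S'\ot1_z\ot1_{[r]}
\]
for some \(S\colon xyz\to yxz\) and \(S'\colon xyw\to yxw\). Put
\[
M=R(w,z;r),\qquad M'=R(\bar w,z;w^ir).
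\]
Since \(B(w^iz^jr,z^jw^ir)=M\ot1_{[r]}\), equation \eqref{eq:comm} becomes
\eqref{eq:square}. By \eqref{eq:Q},
\[
R(\bar ww,z;r)=(M'\ot1_w)(1_{\bar w}\ot M).
\]
As \(R(\one,z;r)=1\), naturality with respect to \(\eta_w\) gives
\eqref{eq:cup}. Lemma~\ref{lem:square} now shows that
\(S=E_w(S')\ot1_z\), as required.

\smallskip
\noindent\emph{Step 3: for the words of Step 2, \(R\) depends only on the
degrees.} Fix a colour \(l\). Let \(b\) be a word of simple letters, with
none of colour \(l\) and at most one of each other colour. For simple \(z\)
and \(z'\), fusion, naturality and Step~2 give
\begin{equation}\label{eq:sum}
\sigma\bigl(x,y;z^l(z')^lb\bigr)
 =\sum_{c}R(x,y;c^lb)\ot p^c_{zz'}\ot1_{[b]} .
\end{equation}
If \(z^l(z')^lb\) is inert, then \(R(x,y;c^lb)\) is therefore the same for
all constituents \(c\) of \(zz'\). If this holds for all \(z\) and \(z'\),
then \(R(x,y;c^lb)\) depends on \(c\) only through \(|c|\), by
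Lemma~\ref{lem:chain}.

Suppose that \(l\in\{i,j\}\). The word \((z')^lb\) is inert, so by
\eqref{eq:peelj} or \eqref{eq:peeli} the left side of \eqref{eq:sum} has the
form \(F\ot1_{z'}\ot1_{[b]}\). Lemma~\ref{lem:trace} gives \(F=H\ot1_z\).
Thus \(z^l(z')^lb\) is inert.

Suppose that \(l\notin\{i,j\}\). If \(b\) has no letter of colour \(i\) or
\(j\), then \(z^l(z')^lb\) has at most \(d-1\) letters and is inert by
Step~1. Letters of colours \(i\) and \(j\) can then be added by
\eqref{eq:peeli} and \eqref{eq:peelj}. These formulas express the new \(R\)
in terms of the old one, so it still depends on \(c\) only through \(|c|\).

This defines \(R_{ij}(x,y;g)\) for all \(g\in U^d\).

\smallskip
\noindent\emph{Step 4: conclusion.} Let \(t\) be any word of homogeneous
letters. By \eqref{eq:comm} we may sort it by colour. Fuse the letters of
each colour, and decompose the \(d\) resulting objects into simple summands.
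Every word obtained in this way has degree \(\deg t\), so Steps~2 and~3 give
\eqref{eq:inert}. An operator of this form satisfies (M4), and the case of
arbitrary letters follows by additivity.
\end{proof}

\subsection{Dynamical braidings}

For \(h\in U\), let \(h_j\in U^d\) have \(h\) in coordinate \(j\) and \(1\)
elsewhere.

\begin{definition}\label{def:dyn}
A \emph{dynamical braiding} with \(d\) arms is a family of natural
isomorphisms \(R_{ij}(x,y;g)\colon xy\to yx\), for \(i\neq j\) and
\(g\in U^d\), such that for homogeneous \(x,y,z\):
\begin{enumerate}[label=(D\arabic*),leftmargin=3em]
\item \(R_{ji}(y,x;g)=R_{ij}(x,y;g)^{-1}\);
\item \(R_{ij}(x,yz;g)=\bigl(1_y\ot R_{ij}(x,z;g)\bigr)
\bigl(R_{ij}(x,y;|z|_jg)\ot1_z\bigr)\);
\item for distinct \(i,j,l\),
\begin{multline*}
\bigl(R_{jl}(y,z;|x|_ig)\ot1_x\bigr)\bigl(1_y\ot R_{il}(x,z;g)\bigr)
\bigl(R_{ij}(x,y;|z|_lg)\ot1_z\bigr)\\
=\bigl(1_z\ot R_{ij}(x,y;g)\bigr)\bigl(R_{il}(x,z;|y|_jg)\ot1_y\bigr)
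\bigl(1_x\ot R_{jl}(y,z;g)\bigr).
\end{multline*}
\end{enumerate}
\end{definition}

The name refers to the shifts of the parameter \(g\), which are those of the
dynamical Yang--Baxter equation \cite{Felder}. Conditions (D1) and (D2)
imply that \(R_{ij}\) is the identity when either object is \(\one\), and
that
\begin{equation}\label{eq:D2}
R_{ij}(xy,z;g)=\bigl(R_{ij}(x,z;|y|_ig)\ot1_y\bigr)
\bigl(1_x\ot R_{ij}(y,z;g)\bigr).
\end{equation}

\begin{theorem}\label{thm:classification}
Formula \eqref{eq:inert} gives a bijection between the coherent switches and
the dynamical braidings with \(d\) arms.
\end{theorem}

\begin{proof}
For a coherent switch, (D1) and (D2) are \eqref{eq:inv} and \eqref{eq:P}.
Condition (D3) follows from \eqref{eq:B}, on factoring
\(B(x^iy^jz^lt,z^ly^jx^it)\) into three transpositions in the two possible
ways. Every operator \(B\), and hence every \(m_j\), is a product of
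transpositions. So the switch is determined by \(R\).

Conversely, let \(R\) be a dynamical braiding. It suffices to work with
homogeneous letters. For \(i\neq j\), assign the operator
\(1_{[r]}\ot R_{ij}(x,y;\deg t)\ot1_{[t]}\) to the transposition
\(r\,x^iy^jt\to r\,y^jx^it\). A word can be sorted by transpositions with
\(i>j\), and this process always terminates. Two such transpositions of one
word are either disjoint or overlap in a subword \(x^iy^jz^l\) with
\(i>j>l\). In the first case their operators commute. In the second, (D3)
continues them to a common word with the same operator. By Newman's diamond
lemma, the operator \(\Lambda(s)\) that sorts \(s\) is independent of all
choices.

Put \(B(s,s')=\Lambda(s')^{-1}\Lambda(s)\). By (D1), this is the operator of
any sequence of transpositions from \(s\) to \(s'\), so \eqref{eq:B} holds.
If two letters of one colour are adjacent in both words, we may choose the
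sequence so that other letters pass both of them in immediate succession.
Then (D2) and \eqref{eq:D2} show that fusing the two letters does not change
\(B(s,s')\). It follows that
\(m_j(x;a)=\Lambda(x^ja_1^1\cdots a_d^d)\) is a switch with loading
operators \(\Lambda\). It satisfies \eqref{eq:inert} by construction, and is
therefore coherent.
\end{proof}

\begin{example}\label{ex:planar}
A braiding \(c\) gives a dynamical braiding with
\(R_{ij}(x,y;g)=c_{x,y}\) for \(i>j\). We call the corresponding switch
\emph{planar}.
\end{example}

\section{Coherence on a graph}\label{sec:graphs}

Let \(p\) be a leaf of \(\sfT\). For an arrangement \(b\), let \(b+z_p\) be
the arrangement with an extra letter \(z\) placed nearest to \(p\). Every
junction move of \(b\) is also a move of \(b+z_p\). So a braid \(\beta\) on
\(\sfT\) gives a braid \(\beta+z_p\) in which \(z\) rests. At a junction
\(v\), and for \(h\in U\), put \(h_p=h_l\) if \(p\) lies in branch \(l\),
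and \(h_p=1\) if \(p\) lies in no branch of \(v\).

\begin{lemma}\label{lem:leaf}
Let the junction moves be given by coherent switches, with dynamical
braidings \(R^v\). Let \(\beta\) be an elementary braid at \(v\), as in
Section~\ref{ssec:braids}, and let all letters be homogeneous. Then
\[
\rho(\beta+z_p)=\bigl(1_{[u]}\ot R^v_{ij}(x,y;|z|_p\deg t)\ot1_{[t]}\bigr)
\ot1_z ,
\]
where \(1_z\) is written on the left if \(p\) is the root.
\end{lemma}

\begin{proof}
Consider first the loading and unloading at \(v\), and use \eqref{eq:local}.
If \(p\) lies in branch \(l\), they act by \(\sigma(x^i,y^j;tz^l)\).
Otherwise they act by \(\sigma(x^i,y^j;t)\). In both cases \eqref{eq:inert}
shows that they apply
\[
f=R^v_{ij}(x,y;|z|_p\deg t)\ot1_{[t]}
\]
to the block \(xyt\), and the identity to all other letters. By (M2) the
block travels between the base edge and \(v\) as a single letter. The
operator of this journey is natural with respect to \(f\), so the outward
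and return journeys cancel.
\end{proof}

\begin{theorem}\label{thm:coherence}
If \(N\geq k+1\), then every \(N\)-model on \(\Gamma\) extends uniquely to
an \(\infty\)-model.
\end{theorem}

\begin{proof}
\emph{Step 1: junction moves.} By Proposition~\ref{prop:switch}, the model
gives a switch at each junction \(v\). Since \(d(v)+2\leq N\),
Theorem~\ref{thm:inert} shows that it is coherent. So \eqref{eq:local}
extends the junction moves to all sizes, and (M1)--(M4) hold for them. By
Lemma~\ref{lem:local} there is no other extension. This proves the theorem
when \(\Gamma\) is a tree.

\smallskip
\noindent\emph{Step 2: the condition imposed by a cut.} Consider a cut with
source \(p\) and target \(q\), and write
\(\gamma(b,z)\colon[b+z_p]\to[b+z_q]\) for its operator. For a junction move
\(\mu\) of \(b\), condition (M1) reads
\begin{equation}\label{eq:gamma}
\gamma(\mu b,z)\,\rho(\mu,b+z_p)=\rho(\mu,b+z_q)\,\gamma(b,z).
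\end{equation}
If \(b\) is a word \(w\) on the base edge, then
\(\gamma(w,z)=\gamma([w],z)\) is natural in \([w]\). By
Lemma~\ref{lem:leaf} and this naturality, the relation obtained by composing
\eqref{eq:gamma} along an elementary braid is equivalent to
\begin{equation}\label{eq:shift}
R^v_{ij}(x,y;h_pg)=R^v_{ij}(x,y;h_qg),
\end{equation}
where \(h=|z|\) and \(g=\deg t\). The given model allows \(N-3\geq d(v)-1\)
spectators besides \(x\), \(y\) and \(z\). Hence \eqref{eq:shift} holds
whenever some coordinate of \(g\) is trivial.

We claim that it holds for all \(g\). There is nothing to prove if \(p\) and
\(q\) lie in the same branch of \(v\), or if both lie in none. Otherwise, by
the symmetry of \eqref{eq:shift}, we may assume that \(p\) lies in a branch
\(l\) that does not contain \(q\). Write \(g=h'_pg'\), where \(g'\) has
trivial \(l\)-th coordinate. The same is then true of \(h_qg'\). Applying
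the known case to \(g'\) and to \(h_qg'\), and suppressing \(x\) and \(y\),
we obtain
\[
R^v_{ij}(h_pg)=R^v_{ij}\bigl((hh')_qg'\bigr)=R^v_{ij}(h'_ph_qg')
=R^v_{ij}(h_qg).
\]

\smallskip
\noindent\emph{Step 3: cut moves.} For a word \(w\) of any length on the
base edge, put \(\gamma(w,z)=\gamma([w],z)\). For an arbitrary arrangement
\(b\), choose a braid \(\beta\) on \(\sfT\) from such a word \(w\) to \(b\),
and put
\[
\gamma(b,z)=\rho(\beta+z_q)\,\gamma(w,z)\,\rho(\beta+z_p)^{-1}.
\]
Two choices of \(\beta\) differ by a product of elementary braids
(Proposition~\ref{prop:gen}), so by Step~2 they give the same operator. Both
formulas are forced by (M1) and (M2). They therefore agree with the given
operators in sizes at most \(N\), and the extension is unique.

Naturality and \eqref{eq:gamma} hold by construction. For (M2), choose
\(\beta\) so that the two adjacent resting letters travel together, and use
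(M2) for junction moves. Letters \(\one\) can be erased from all three
factors.

\smallskip
\noindent\emph{Step 4: the remaining relations.} Consider (M1) for two cut
moves, and let \(b\) be the arrangement of the resting letters. By
\eqref{eq:gamma}, each of the four operators in the relation intertwines the
junction moves of \(b\). So we may assume that \(b\) lies on the base edge,
and then, by (M2), that it has at most one letter. The relation now involves
at most three letters, and it holds in the given model.

Finally, (M2) gives \(\delta(w,x)=\delta([w],x)\). Every instance of (M5)
thus reduces to one with at most three letters.
\end{proof}

Theorem~\ref{thm:B} now follows from Lemma~\ref{lem:local},
Proposition~\ref{prop:switch} and Theorems~\ref{thm:inert}
and~\ref{thm:classification}.

\begin{remark}
The extension is built from the given operators by composing, inverting and
tensoring with identities. So a unitary model extends to a unitary model. If
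the target of a cut is not the root, one may also wish to require that
\(\gamma(w,z)\) act on \(z\) alone. This is a condition on two letters, and
it passes to the extension.
\end{remark}

The next corollary extends the planarity results of \cite{MCVS} for the
theta graph and of \cite{CS} for Fibonacci anyons.

\begin{corollary}
In an \(N\)-model with \(N\geq k+1\), each \(R^v_{ij}(-,-;g)\) restricts to
a braiding of \(\Cad\). If \(U\) is trivial, or if \(\Gamma\setminus\{v\}\)
is connected, then it is independent of \(g\) and is a braiding of \(\cC\).
\end{corollary}

\begin{proof}
When the shifts have no effect, (D2) and \eqref{eq:D2} are the hexagon
equations. This covers \(\Cad\) and the case of trivial \(U\). If
\(\Gamma\setminus\{v\}\) is connected, then a chain of cuts joins each
branch of \(v\) to the component of \(\sfT\setminus\{v\}\) containing the
root. Applying \eqref{eq:shift} along this chain gives
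\(R^v_{ij}(h_lg)=R^v_{ij}(g)\) for every \(l\) and \(h\).
\end{proof}

\section{Lower bound: \texorpdfstring{\(k\)}{k} anyons do not suffice}
\label{sec:sharp}

Let \(\cC\) be a braided Ising category, with braiding \(c\). Its simple
objects are \(\one,\psi,\xi\), and
\[
\psi\psi\cong\one,\qquad\psi\xi\cong\xi\psi\cong\xi,\qquad
\xi\xi\cong\one\oplus\psi .
\]
In particular \(\psi\in\Cad\). Conlon and Slingerland \cite{CS} found that,
for three anyons on \(\sfY\), the exchange of two \(\psi\)'s is a free
parameter. We use a variant of this freedom which appears only when every
arm is occupied.

\begin{theorem}\label{thm:sharp}
If \(\Gamma\) is a tree, then the Ising category has a \(k\)-model on
\(\Gamma\) that does not extend to a \((k+1)\)-model.
\end{theorem}

\begin{proof}
Choose a junction \(v\) with \(d=k-1\) arms, and let \(m\) be the planar
switch of Example~\ref{ex:planar}. Let \(\lambda=\sqrt{-1}\), and put
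\[
\theta(a)=1+(\lambda-1)\,p^\psi_{a_1}\ot\dots\ot p^\psi_{a_d}.
\]
Define \(m'_j=m_j\) for \(j<d\), and
\[
m'_d(x;a)=\theta(x\cdot_da)\,m_d(x;a)\,\bigl(1_x\ot\theta(a)\bigr)^{-1}.
\]
The middle factors \(\theta\) cancel in \eqref{eq:cocycle}, and
\(\theta(a)=1\) when \(a_1=\one\). So \(m'\) is a switch. Use it at \(v\),
and use planar switches elsewhere. By Proposition~\ref{prop:switch},
(M1)--(M3) hold.

We check (M4) at \(v\) for at most \(d+1\) simple letters, of which \(q\)
equal \(\xi\). Suppose first that \(q\leq2\), and write the operator as
\(uw\to u'w\), where \(w\) is the final segment in question. If \(w\)
contains a letter \(\xi\), then \(u\) and \(u'\) are isomorphic simple
objects. Otherwise \(w\) is invertible, and the charge before \(w\) is
determined by the total charge. In both cases every morphism
\(uw\to u'w\) conserves that charge.

Suppose next that \(q\geq3\). An arm can have charge \(\psi\) only if it
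holds a letter \(\psi\) or two letters \(\xi\). At any stage of loading, the
number of such arms is at most \(d+1-q+\lfloor q/2\rfloor<d\). So every
\(\theta\) that occurs is the identity, and the operator is the planar one.
We have therefore obtained a \(k\)-model.

The operators \(m'_j(x;a)\) involve only \(k\) letters. An extension to
\(k+1\) letters would thus have the switch \(m'\) at \(v\), and
Theorem~\ref{thm:inert} would apply to it. Load one letter \(\psi\) into
each arm. The planar operator is multiplied by \(\lambda\) if arm \(d\) is
filled last, and it is unchanged if arm \(1\) is filled last. Since
\(\psi\) has trivial degree, this gives
\(R_{d1}(\psi,\psi;1)=\lambda c_{\psi,\psi}\). By (D2),
\[
R_{d1}(\psi,\psi\psi;1)=\lambda^2c_{\psi,\psi\psi}=-c_{\psi,\psi\psi}.
\]
But \(\psi\psi\cong\one\), so naturality gives
\(R_{d1}(\psi,\psi\psi;1)=c_{\psi,\psi\psi}\), a contradiction.
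\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

\section{Rigidity and planarity}\label{sec:rigidity}

Both results of this section rest on the following lemma.

\begin{lemma}\label{lem:scalar}
Let \(x\) be simple, and let \(A_y\in\operatorname{End}(xy)\) be natural in
\(y\). Suppose that \(A_{yz}=A_y\ot1_z\) for all \(z\in\Cad\). Then, for
homogeneous \(y\), the operator \(A_y\) is a scalar that depends only on
\(|y|\).
\end{lemma}

\begin{proof}
Let \(|y'|=|y|\). Then \(\bar yy'\in\Cad\), so
\(A_{y\bar yy'}=A_y\ot1_{\bar yy'}\). By naturality,
\[
A_{y'}=(1_x\ot e_y\ot1_{y'})\,A_{y\bar yy'}\,(1_x\ot\iota_y\ot1_{y'})
=E_y(A_y)\ot1_{y'},
\]
and \(E_y(A_y)\in\operatorname{End}(x)=\CC\).
\end{proof}

\subsection{Rigidity up to abelian phases}

Assume that \(U\) is abelian, since otherwise there are no dynamical
braidings. Let \(\mathcal{A}_d(U)\) be the group of families of non-zero
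scalars \(T_{ij}(h,h';g)\), with \(h,h'\in U\), that satisfy (D1)--(D3).
These are the dynamical braidings on the category \(\mathrm{Vec}_U\) of
\(U\)-graded vector spaces. The group acts freely on the dynamical braidings
of \(\cC\), multiplying \(R_{ij}(x,y;g)\) by \(T_{ij}(|x|,|y|;g)\). A
\emph{gauge transformation} replaces \(R_{ij}(x,y;g)\) by
\(J_{y,x}R_{ij}(x,y;g)J_{x,y}^{-1}\), where \(J\) is a tensor structure on
the identity functor.

\begin{theorem}\label{thm:rigidity}
The group \(\mathcal{A}_d(U)\) is an algebraic torus of dimension
\((d-1)|U|^d-d\,|U|^{d-1}+1\), and it has finitely many orbits on the
dynamical braidings of \(\cC\) with \(d\) arms. If these exist, they are
finite in number modulo gauge if and only if \(U\) is trivial.
\end{theorem}

\begin{proof}
Every switch on \(\mathrm{Vec}_U\) is coherent. So
Theorem~\ref{thm:classification} identifies \(\mathcal{A}_d(U)\) with the
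group of scalar switches. By \eqref{eq:cocycle}, each of these can be
written uniquely as \(m_j(h;g)=t_j(h_jg)/t_j(g)\). Here
\(t_j\colon U^d\to\CC^\times\) is any function that equals \(1\) whenever
the \(j\)-th coordinate is trivial or all earlier coordinates are trivial. A
tuple with \(s\geq1\) non-trivial coordinates thus contributes \(s-1\) free
parameters. Their total number is \(d(|U|-1)|U|^{d-1}-(|U|^d-1)\), as
stated.

Now let \(R\) be a dynamical braiding on \(\cC\). Fix \(i\), \(j\), \(g\)
and a simple object \(x\). By (D2), the isomorphisms \(R_{ij}(x,z;g)\) with
\(z\in\Cad\) form a half-braiding. They make \(x\) a simple object of the
centre of \(\cC\) relative to \(\Cad\), and different half-braidings give
non-isomorphic objects because \(\operatorname{End}(x)=\CC\). This relative
centre is a fusion category \cite{GNN}. Hence the collection of all these
half-braidings takes only finitely many values as \(R\) varies.

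Suppose that \(R\) and \(R'\) give the same collection. By (D2),
Lemma~\ref{lem:scalar} applies to
\(A_y=R_{ij}(x,y;g)^{-1}R'_{ij}(x,y;g)\). So, for simple \(x\) and \(y\),
the two operators differ by a scalar that depends on \(y\) only through
\(|y|\). By (D1) and the same argument for \(R_{ji}\), it depends on \(x\)
only through \(|x|\). These scalars satisfy (D1)--(D3), so \(R\) and \(R'\)
lie in one orbit.

If \(U\) is trivial, then so is the torus, and the set is finite. Otherwise
choose a simple \(x\) with \(|x|\neq1\). The scalar \(T_{21}(|x|,|x|;1)\) is
one of the free parameters above, and it rescales the eigenvalues of
\(R_{21}(x,x;1)\). These eigenvalues are gauge invariant, so there are
infinitely many gauge classes.
\end{proof}

For \(d=2\) and \(d=3\) the dimension is \((|U|-1)^2\) and
\(3(|U|-1)^2+2(|U|-1)^3\). These agree with the parameter counts for abelian
anyons in \cite{CS}.

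\subsection{Identical anyons}

\begin{lemma}\label{lem:self}
Let \(R\) be a dynamical braiding, and let \(x\) be simple of degree \(h\).
Then \(R_{ij}(x,y;h_jg)\) is a scalar multiple of \(R_{ij}(x,y;g)\) for
every homogeneous \(y\).
\end{lemma}

\begin{proof}
Let \(z\in\Cad\) be simple, and put
\[
r=R_{ij}(x,x;g),\quad b=R_{ij}(x,z;g),\quad
b'=R_{ij}(x,z;h_jg),\quad b''=R_{ij}(x,z;h_ig).
\]
By (D2) and \eqref{eq:D2},
\begin{gather*}
R_{ij}(x,xz;g)=(1_x\ot b)(r\ot1_z),\qquad
R_{ij}(x,zx;g)=(1_z\ot r)(b'\ot1_x),\\
R_{ij}(xx,z;g)=(b''\ot1_x)(1_x\ot b).
\end{gather*}
Naturality in the second object with respect to \(b''\), and in the first
with respect to \(r\), gives respectively
\begin{align*}
(b''\ot1)(1\ot b)(r\ot1)&=(1\ot r)(b'\ot1)(1\ot b''),\\
(b''\ot1)(1\ot b)(r\ot1)&=(1\ot r)(b''\ot1)(1\ot b).
\end{align*}
Hence \(\bigl((b'')^{-1}b'\bigr)\ot1_x=1_x\ot\bigl(b(b'')^{-1}\bigr)\) on
\(xzx\). By Lemma~\ref{lem:trace}, both sides equal a scalar \(\kappa\), so
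\(b'=\kappa b''=b\). This holds for every simple \(z\in\Cad\). By (D2),
Lemma~\ref{lem:scalar} therefore applies to
\(A_y=R_{ij}(x,y;g)^{-1}R_{ij}(x,y;h_jg)\).
\end{proof}

An embedding of \(\sfY\) in the disc induces a homomorphism
\(\pi\colon\BG_n(\sfY)\to\BG_n(D^2)\) to Artin's braid group. We choose it so
that every elementary braid with \((i,j)=(2,1)\) maps to the positive Artin
generator in the same position.

\begin{theorem}\label{thm:planar}
Let \(\rho\) be the extension of a \(4\)-model on \(\sfY\), and let \(x\) be
simple. Then \(r=R_{21}(x,x;1)\) satisfies the Yang--Baxter equation, and so
defines a representation \(\rho_r\) of \(\BG_n(D^2)\) on \(x^{\ot n}\). For
each \(n\) there is a character \(\chi\colon\BG_n(\sfY)\to\CC^\times\) such
that
\[
\rho(\beta)=\chi(\beta)\,\rho_r(\pi(\beta))\qquad
\text{for all }\beta\in\BG_n(\sfY).
\]
\end{theorem}

\begin{proof}
Let \(h=|x|\). Apply Lemma~\ref{lem:self} to \(R_{21}\) and to \(R_{12}\),
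and use (D1). This shows that \(R_{21}(x,x;g)\) is a scalar multiple of
\(r\) whenever both coordinates of \(g\) are powers of \(h\). In particular,
by (D2), \(R_{21}(x,xx;1)\) is a non-zero multiple of
\((1\ot r)(r\ot1)\). Its naturality with respect to \(r\colon xx\to xx\)
reads
\[
(r\ot1)(1\ot r)(r\ot1)=(1\ot r)(r\ot1)(1\ot r),
\]
which is the Yang--Baxter equation.

By \eqref{eq:inert}, the representations \(\rho\) and \(\rho_r\circ\pi\)
agree up to a scalar on each elementary braid. These braids generate
\(\BG_n(\sfY)\), so the two agree up to a scalar \(\chi(\beta)\) on every
braid \(\beta\). Since both are homomorphisms, \(\chi\) is a character.
\end{proof}

\end{document}
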